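\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\BA}{\mathbb A}\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}\newcommand{\BZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fd}{\mathfrak d}
\newcommand{\fG}{\mathfrak G}\newcommand{\fR}{\mathfrak R}
\newcommand{\bG}{\mathbf G}\newcommand{\bR}{\mathbf R}
\newcommand{\sX}{\mathscr X}\newcommand{\sZ}{\mathscr Z}
\DeclareMathOperator{\BT}{BT}\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\Lau}{Lau}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}\DeclareMathOperator{\Ker}{Ker}
\newcommand{\BBT}{\overline{\BT}{}}

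\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Shimurian generalizations of the stack $\BT_1$ without 1-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a smooth affine group scheme over $\BF_p$ with an arbitrary $\BG_m$-action, and let $e\ge 1$ be an upper bound for the weights of $\BG_m$ on $\Lie(G)$. We construct a smooth algebraic stack with affine diagonal over $\BZ_p[z,w]/(z^ew+p)$. For connected $G$, its restriction to the locus $z\ne0$ is a form of the classifying stack of $G(\BF_p)$. Its restriction to the locus $z=0$ classifies $1$-truncated $G$-displays with a connection satisfying a Katz-type condition, and it is a gerbe over $\Disp_1^G\times\BA^1$. For $e=w=1$ this gerbe is Drinfeld's stack $\BT^G_{1,\BF_p}$. For $e=2$ we get analogs of $\BT_1$ of types $G_2$, $F_4$, $E_8$ over $\BZ[\sqrt{-p}]$.
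\end{abstract}
\maketitle

\section{Introduction}
We fix a prime $p$. The case $p=2$ is allowed everywhere except in Appendix~\ref{s:comparison}.

\subsection{The goal}
Let $G$ be a smooth affine group scheme over $\BF_p$ with a $\BG_m$-action. Call the action \emph{$e$-bounded} if its weights on $\Lie(G)$ are $\le e$. For a 1-bounded action, Drinfeld \cite[Thms.~4.4.1--4.4.2]{Dr} constructed a smooth algebraic stack $\BT^G_{1,\BF_p}$ and proved that it is a gerbe over the stack $\Disp_1^G$ of 1-truncated displays.

Since then, Gardner and Madapusi \cite{GM} have constructed smooth $p$-adic formal stacks $\BT_n^{G,\mu}$ for all $n$. Lau \cite{La25} has proved the gerbe property for all $n$, and Madapusi and Youcis \cite{MY} have algebraized the formal stacks. All these results assume 1-boundedness. For reductive $G$ this means that the cocharacter $\mu$ is minuscule, so nothing is obtained in types $G_2$, $F_4$, $E_8$. Drinfeld's definition makes sense for any action, but the resulting functor need not be representable (see \S\ref{sss:Heis}).

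We show that for $n=1$ \emph{the assumption can be removed if the base is allowed to ramify}. Every action is $e$-bounded for some $e\ge1$. Informally, we replace $\mu$ by the fractional cocharacter $\mu/e$, and we work over the ring
\[
\Lambda:=\BZ_p[z,w]/(z^ew+p),\qquad \Lambda/z=\BF_p[w].
\]
Theorem~\ref{t:1} extends Drinfeld's two theorems to all $\BG_m$-actions. Theorem~\ref{t:2} lifts the resulting gerbe to a smooth algebraic stack over $\Lambda$, whose generic fiber for connected $G$ is a form of $BG(\BF_p)$. For $G=\BG_a$, this amounts to passing from $\mu_p$ to the group schemes of Oort and Tate \cite{OT}. For $p>2$ and $e=w=1$ we recover the stack $\BT_1^{G,\mu}$ of \cite{GM} (Proposition~\ref{p:GM}).

\subsection{Origin of the methods}
The proof of Theorem~\ref{t:1} is Drinfeld's proof preceded by a Cartier descent. Most of the article is devoted to Theorem~\ref{t:2}. There we write explicit equations for a flat groupoid and obtain its composition law by tilting.

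The use of the map $x\mapsto x^p/p$ on a quotient of $\cO/p$, together with successive approximation, goes back to Fontaine--Laffaille \cite{FL}, Breuil \cite{Br}, and Abrashkin \cite{Ab}. Lemma~\ref{l:Hensel} is a relative of the unique lifting lemma for displays \cite[\S7.1]{La21}. In characteristic $p$ our groupoid is built from the interpolation of Drinfeld--Gaitsgory \cite{DG}. An algebraization with affine diagonal in the 1-bounded case is due to \cite{MY}; we do not use it.

\subsection{What is not proved}
We do not compare our stack with that of \cite{GM} in mixed characteristic if $p=2$. We treat only $n=1$; see \S\ref{sss:limits} for the obstacle when $n>1$.

\subsection{Structure of the article}
After the recollections of \S\ref{s:recoll}, we formulate the theorems in \S\ref{s:def}. Theorem~\ref{t:1} is proved in \S\ref{s:proof1}, and Theorem~\ref{t:2} in \S\ref{s:groupoid}--\ref{s:special}. Appendix~\ref{s:comparison} contains the comparison with \cite{GM}; the main text does not depend on it.

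\section{Recollections and notation}\label{s:recoll}
From now on, $G$ is a smooth affine group scheme over $\BF_p$ with an $e$-bounded $\BG_m$-action $(\lambda,g)\mapsto\lambda\cdot g$, where $e\geq 1$. We write $\Lie(G)=\fg=\bigoplus_j\fg_j$ and $d:=\dim\fg_{>0}$. A function $f$ has \emph{degree} $j$ if $f(\lambda\cdot g)=\lambda^jf(g)$.

\subsection{Subgroups of $G$}
\subsubsection{The big cell}
Let $M$ and $P^\pm=M\ltimes U^\pm$ be as in \cite[\S2.3]{Dr}. Thus $P^-$ (resp.\ $P^+$) is the zero scheme of all functions of positive (resp.\ negative) degree, and $M=P^+\cap P^-$. These groups are smooth, and multiplication identifies $\Omega:=U^+\times P^-$ with an open subscheme of $G$. We write $h=(h_+,h_-)$ for $h\in\Omega$.

The ring $\cO(U^+)$ is smooth and positively graded. So it is a polynomial ring in homogeneous variables $x_1,\dots,x_d$, of degrees $j_1,\dots,j_d\in[1,e]$. We regard the $x_i$ as functions on $\Omega$. Let $v_i\in\fg_{j_i}$ be the basis of $\fg_{>0}$ dual to the $dx_i$.

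\subsubsection{The subgroup $U_e$}
Let $U_e\subset U^+$ be the zero scheme of the functions of degrees $1,\dots,e-1$. For degree reasons, $U_e$ is a central $M$-stable subgroup, and the $x_i$ with $j_i=e$ identify it with the vector group $\fg_e$. Put $\bar P:=P^+/U_e$.

\subsection{The stack $\Disp_1^G$}\label{ss:Disp}
An $S$-point of $\Disp_1^G$ consists of $P^\pm$-torsors $\cF^\pm$ with isomorphisms $\cF^+_G\simeq\cF^-_G$ and $\cF^+_M\simeq\Fr_S^*\cF_M^-$. By \cite[\S3.2.2]{Dr}, which follows \cite{PWZ}, one has $\Disp_1^G=G/K$, where
\[
K:=\{(k_+,k_-)\in P^+\times P^-\mid (k_+)_M=\Fr((k_-)_M)\}\quad\text{acts by}\quad g\mapsto k_-gk_+^{-1}.
\]
The group $P^+$ acts on $\fg_e\subset\fg$ via $M$, and $P^-$ acts on $\fg/\fg_{<e}=\fg_e$ via $M$. So we get maps
\begin{equation}\label{e:phi}
\Fr_S^*(\fg_e)_{\cF^-}\simeq(\fg_e)_{\cF^+}\hookrightarrow\fg_{\cF^+}\simeq\fg_{\cF^-}\twoheadrightarrow(\fg_e)_{\cF^-}.
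\end{equation}
Their composite is a $p$-linear endomorphism $\varphi$ of $(\fg_e)_{\cF^-}$. Let $\BA^1_w:=\Spec\BF_p[w]$. Let $\Lau^{G,e}$ be the commutative finite flat group scheme of height 1 over $\Disp_1^G\times\BA^1_w$ whose Lie algebra is $(\fg_e)_{\cF^-}$ with $p$-operation $w\varphi$.

\subsection{The stack $\Gamma$}\label{ss:Gamma}
Let $\Gamma_0$ be the groupoid of $G$-torsors over $\Spec\BF_p$, viewed as a constant stack. If $G$ is connected then $\Gamma_0=BG(\BF_p)$. Over $\BF_p$, the stack $\Gamma_0$ is the quotient of $G$ by the $G$-action $g\mapsto hg\Fr(h)^{-1}$. Indeed, if $G\subset GL_N$ then by Lang's theorem both stacks equal $(GL_N/G)(\BF_p)/GL_N(\BF_p)$.

The group $\mu_{p-1}(\BZ_p)=\BF_p^\times$ acts on $G$, hence on $\Gamma_0$. Twisting $\Gamma_0$ by the torsor of $(p-1)$-th roots of $z$, we get a stack $\Gamma$ over $\Lambda[1/z]$. If $\BG_m$ acts by conjugation via a cocharacter of $G$ then $\Gamma=\Gamma_0$.

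Over a $\Lambda[1/z]$-algebra of characteristic $p$, put
\[
\Phi(h):=z^{-1}\cdot\Fr(h).
\]
If $\lambda^{p-1}=z$ then $\Phi(\lambda\cdot h)=\lambda\cdot\Fr(h)$. So over such an algebra, $\Gamma$ is the quotient of $G$ by the action $g\mapsto hg\Phi(h)^{-1}$.

\section{The stacks $\BBT_1^{G,e}$ and $\BT_1^{G,e}$}\label{s:def}
\subsection{Definition of $\BBT_1^{G,e}(S)$ for smooth $S$}\label{ss:def}
Let $S$ be a smooth $\BF_p$-scheme. Then $\BBT_1^{G,e}(S)$ is the groupoid of the following data:

(i) a function $w$ on $S$;

(ii) an object of $\Disp_1^G(S)$;

(iii) an integrable connection $\nabla$ on $\cF^+$ which induces the canonical connection on $\cF_M^+\simeq\Fr_S^*\cF^-_M$ and satisfies
\begin{equation}\label{e:Katz}
\nabla_\xi^p-\nabla_{\xi^p}=-\Fr_S^*\bigl(w\cdot\KS^e_\nabla(\xi)\bigr)\quad\text{for all local vector fields }\xi .
\end{equation}

Here $\KS_\nabla\in H^0(S,(\fg/\fg_{\le0})_{\cF^-}\otimes\Omega^1_S)$ is the Kodaira--Spencer form. In a local trivialization of $\cF^-$, it is the connection form of $\nabla$ on $\cF^-_G$ modulo $\fg_{\le0}$. Its image in $(\fg/\fg_{<e})_{\cF^-}\otimes\Omega_S^1$ is denoted by $\KS^e_\nabla$. By \eqref{e:phi}, the right-hand side of \eqref{e:Katz} is a section of $(\fg_e)_{\cF^+}\subset(\fg_{\ge0})_{\cF^+}$.

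For $e=w=1$ this is the definition from \cite[\S4.2.1]{Dr}.

\subsection{The main theorems}
\begin{thm}\label{t:1}
The functor from \S\ref{ss:def} is the restriction of a smooth algebraic stack $\BBT_1^{G,e}$ over $\BF_p$. The forgetful morphism $\BBT_1^{G,e}\to\Disp_1^G\times\BA^1_w$ is an fppf gerbe. Its relative inertia is an extension of a form of $\Ker(\Fr:U^+/U_e\to U^+/U_e)$ by $\Lau^{G,e}$; in particular, it is finite locally free of order $p^d$.
\end{thm}

Restriction to smooth schemes is fully faithful on smooth algebraic stacks \cite[Lemma~4.1.2]{Dr}, so $\BBT_1^{G,e}$ is unique.

\begin{thm}\label{t:2}
There is a quasi-compact algebraic stack $\BT_1^{G,e}$ with affine diagonal, smooth of relative dimension $0$ over $\Lambda$, with the following properties.

(i) $\BT_1^{G,e}\otimes\Lambda/z\simeq\BBT_1^{G,e}$.

(ii) $\BT_1^{G,e}\otimes\Lambda[1/z]\simeq\Gamma$.

(iii) Let $V$ be a $\Lambda$-algebra which is the ring of integers of a complete algebraically closed non-archimedean field with $0<|z|<1$. Choose $\zeta\in V^\flat$ with $\zeta^\sharp=z$. Then $\BT_1^{G,e}(V)$ is equivalent to the groupoid whose objects are the elements of $G(V^\flat)$ and whose arrows $b_2\to b_1$ are the $h\in G(V^\flat)$ with $hb_2=b_1\,(\zeta^{-1}\cdot\Fr(h))$.

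If $\BG_m$ acts by conjugation via a cocharacter of $G$, the same holds with $\Lambda$ replaced by $\BZ[z,w]/(z^ew+p)$ and $\Gamma$ by $\Gamma_0$.
\end{thm}

The stack that we construct does not depend on auxiliary choices (\S\ref{ss:choices}).

\subsection{Examples and remarks}
\subsubsection{Simple groups}
Let $G$ be split simple, e.g., of type $E_8$. The coroot of the highest root defines a 2-bounded action. Setting $w=1$, we get a smooth algebraic stack over $\BZ[\sqrt{-p}]$. It equals $BG(\BF_p)$ away from $p$, and its fiber over $\BF_p$ is a gerbe over $\Disp_1^G$.

\subsubsection{The additive group}\label{sss:Ga}
Let $G=\BG_a$ with weight $j$, where $1\le j\le e$. Then $\Disp_1^G$ is a point. By \eqref{e:R} below, the $z$-adic completion of $\BT_1^{G,e}$ is the classifying stack of a group scheme with equation $y^p=z^jy$.

\subsubsection{Two limitations}\label{sss:limits}
A group scheme of order $p$ is killed by $p$ \cite{OT}, and so is its cotangent space at the origin. Hence the group scheme of \S\ref{sss:Ga} can exist only over rings in which $z^j$ divides $p$. This explains the choice of $\Lambda$.

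If $j<e$, the fibers of this group scheme at $z=0$ are isomorphic to $\alpha_p$, which is not a 1-truncated Barsotti--Tate group. So by \cite[II.3.3.11]{Me} it is not the $p$-torsion of a finite flat group scheme that is flat over $\BZ/p^2\BZ$. In this sense the example has no analog of level $2$.

\subsubsection{Why Drinfeld's definition has to be changed}\label{sss:Heis}
Let $G$ be the Heisenberg group with weights $1,1,2$. The functor of \cite[\S4.2.3]{Dr} imposes Griffiths transversality. It assigns to $S$ the set of pairs of logarithmic 1-forms with $\omega_1\wedge\omega_2=0$, so it has exactly one point over each finite field.

Suppose it came from a smooth algebraic stack, and let $s$ be a closed point of a smooth chart. The two curves $(dt/t,0)$ and $(0,dt/t)$ would lift \'etale-locally to curves through $s$. Then the forms $\omega_1,\omega_2$ on the chart would be linearly independent at $s$, which is impossible.

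\section{Proof of Theorem~\ref{t:1}}\label{s:proof1}
\subsection{The connection modulo $U_e$}
Let
\[
K':=\{(k_+,k_-,q)\in P^+\times P^-\times\bar P\mid k_+\bmod U_e=\Fr(q),\ q_M=(k_-)_M\}.
\]
The projection $K'\to K$ is faithfully flat, and its kernel is the Frobenius kernel of $U^+/U_e$. So $\sZ:=(G/K')\times\BA^1_w$ is a smooth algebraic stack with affine diagonal, and it is a gerbe over $\Disp_1^G\times\BA_w^1$.

Lifting an $S$-point of $\Disp_1^G$ to $G/K'$ means giving a $\bar P$-torsor $\bar\cF$ with compatible isomorphisms $\Fr_S^*\bar\cF\simeq\cF^+_{\bar P}$ and $\bar\cF_M\simeq\cF^-_M$. If $S$ is smooth, Cartier descent turns this into an integrable connection $\bar\nabla$ on $\cF^+_{\bar P}$ which has zero $p$-curvature and induces the canonical connection on $\cF^+_M$. By \eqref{e:Katz}, reducing $\nabla$ modulo $U_e$ therefore defines a functor $\BBT_1^{G,e}(S)\to\sZ(S)$. Its fibers form an \'etale sheaf of sets $\mathcal T$ on the category of smooth $\BF_p$-schemes equipped with a map to $\sZ$.

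\subsection{The sheaf $\mathcal T$ is a torsor}
Given $S\to\sZ$, put $\mathcal E:=(\fg_e)_{\cF^-}$. Consider the maps
\[
\tilde C,\ \tilde\varphi:\ \mathcal E\otimes(\Fr_*\Omega^1_S)_{\rm closed}\longrightarrow\mathcal E\otimes\Omega^1_S
\]
induced by the Cartier operator and by $\varphi$. By Artin--Milne \cite[Prop.~2.4]{AM} (see also \cite[\S6.1]{Dr}), $\tilde C-w\tilde\varphi$ is a surjection of \'etale sheaves, and its kernel is the sheaf $\mathcal B$ of $\Lau^{G,e}$-torsors. Such torsors have no nontrivial automorphisms because $S$ is reduced.

\'Etale-locally, trivialize $\bar\cF$ and lift the resulting trivialization of $\cF^+_{\bar P}$ to $\cF^+$. Then the trivial connection $\nabla_0$ lifts $\bar\nabla$. The other lifts are $\nabla_0+\omega$, where $\omega$ is a section of $(\fg_e)_{\cF^+}\otimes\Omega^1_S=\mathcal E\otimes\Fr_*\Omega^1_S$.

Since $U_e$ is a vector group, $\nabla_0+\omega$ is integrable if and only if $\omega$ is closed. In that case its $p$-curvature is $\xi\mapsto-\Fr_S^*(\tilde C(\omega)(\xi))$, see \cite[\S5.4]{Dr}. Clearly $\KS^e_{\nabla_0+\omega}=\KS^e_{\nabla_0}+\tilde\varphi(\omega)$. So \eqref{e:Katz} becomes
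\[
(\tilde C-w\tilde\varphi)(\omega)=w\cdot\KS^e_{\nabla_0}.
\]
Hence $\mathcal T$ is a $\mathcal B$-torsor.

\subsection{End of the proof}
Choose a smooth affine cover $Z_0\to\sZ$ over which $\mathcal T$ has a section, and let $Z_\bullet$ be its \v Cech nerve. The two pullbacks of the section differ by a $\Lau^{G,e}$-torsor $\tilde Z_1\to Z_1$. Its coboundary on $Z_2$ has a unique trivialization, which is automatically associative over $Z_3$. So $\tilde Z_1\rightrightarrows Z_0$ is a flat groupoid.

The quotient is a gerbe over $\sZ$ banded by $\Lau^{G,e}$. It is a smooth algebraic stack by \cite[Tags 06FI, 0DLS]{St}. Its restriction to smooth schemes is a $\mathcal B$-torsor with the same cocycle as $\mathcal T$. \qed

\section{A groupoid in mixed characteristic}\label{s:groupoid}
Put $\pi:=z^e$, so that $p=-w\pi$. Let $c(t_1,\dots,t_n):=((\sum t_k)^p-\sum t_k^p)/p$.

\subsection{Test rings}
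\subsubsection{Good algebras and small ideals}
A $\Lambda$-algebra $A$ is \emph{good} if it is $z$-adically complete and has no $z$-torsion. For an integer $j\le e$, put
\[
I_j:=\{x\in A\mid x^p/z^j\in A\},\qquad\phi_j:I_j\to A,\quad\phi_j(x):=x^p/z^j .
\]
We have
\begin{equation}\label{e:add}
\phi_j\Bigl(\sum t_k\Bigr)=\sum\phi_j(t_k)-wz^{e-j}c(t_1,\dots,t_n).
\end{equation}
So $I_j$ is an ideal containing $\pi$, and $\phi_j$ induces a map of sets $I_j/\pi A\to A/\pi A$.

An ideal $N\subset A$ is \emph{small} if there are open ideals $N=N_0\supset N_1\supset\cdots$ tending to $0$ such that
\[
I_1N_k\subset N_{k+1}\qquad\text{and}\qquad\eta^p\in\pi N_{k+1}\ \text{ for all }\eta\in N_k .
\]

\subsubsection{Perfectoid algebras}\label{sss:perf}
A $\Lambda$-algebra $V$ will be called \emph{perfectoid} if $(V[1/z],V)$ is a perfectoid Tate pair in which $z$ is a pseudo-uniformizer with a compatible system of $p$-power roots. We choose such a system $\zeta\in V^\flat$, and make $V^\flat$ a perfectoid $\Lambda$-algebra via $z\mapsto\zeta$, $w\mapsto0$. Then $V^\flat/\pi=V/\pi$.

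In $V$ and in $V^\flat$, let $\fm$ be the ideal generated by the $p$-power roots of $z$. It consists of all topologically nilpotent elements. For $\epsilon=p^{-m}$, $m\ge1$, the ideal $\pi z^\epsilon V$ is small: take $N_k=\pi z^{(k+1)\epsilon}V$. So $\pi\fm$ is an increasing union of small ideals. Our formal schemes are of finite type, so a congruence modulo $\pi\fm$ between their points holds modulo one of these ideals.

\subsubsection{The ideal $J$}
For a good algebra $A$, put
\[
J:=\pi A+\sum_{j=1}^ez^{e-j}(I_j)^p .
\]

\begin{lem}\label{l:J}
(i) $\phi_e(J)\subset\pi^{p-1}A+J^2$. For each $j\le e$, the map $\phi_j$ induces an additive map $I_j/J\to A/J$.

(ii) Let $A$ be Noetherian. Let $N$ be the ideal of those $\eta\in J$ whose image in every perfectoid $A$-algebra lies in $\pi\fm$. Then $N$ is small. If $p>2$ then $J$ itself is small.
\end{lem}

\begin{proof}
The ideal $J$ is generated by elements whose $p$-th powers lie in $\pi^pA$. Together with \eqref{e:add}, this gives (i). It also shows that $JV\subset\pi V$ for any perfectoid $A$-algebra $V$, because $V$ is integrally closed in $V[1/z]$.

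Let $\fn\supset I_1\supset J$ be the radical of $zA$, and put $N_k:=\fn^kJ$ for $k\ge1$. Then $I_1J\subset N_1\subset N$. By (i) and \eqref{e:add}, $\phi_e(N_k)\subset\fn^{2k}J\subset N_{k+1}$. If $p>2$ then $\phi_e(J)\subset N_1$ by (i).

It remains to show that $\phi_e(\eta)\in N_1$ for $\eta\in N$. Write $\phi_e(\eta)=\pi a+\eta'$ with $a\in A$ and $\eta'\in J^2$. Then $a$ maps to $\fm$ in every perfectoid $A$-algebra. Every prime $\mathfrak q\ni z$ is the preimage of such an $\fm$. Indeed, take a minimal prime $\mathfrak p\subset\mathfrak q$, dominate $(A/\mathfrak p)_{\mathfrak q}$ by a discrete valuation ring, and pass to the completed algebraic closure. So $a\in\fn$, and $\phi_e(\eta)\in\fn J$.
\end{proof}

\subsection{Tilting points of smooth schemes}
A \emph{$\delta$-lift} of a smooth affine $\BF_p$-scheme $Y$ is a smooth $p$-adic formal $\BZ_p$-scheme $\tilde Y$ with special fiber $Y$, equipped with a lift $\sigma$ of Frobenius. We write $\sigma^*f=f^p+p\delta(f)$. Such lifts exist, and they pass to products and to affine open subschemes. On affine space we let $\sigma$ raise the coordinates to the $p$-th power. Every morphism $Y\to Y'$ lifts to a morphism $\tilde Y\to\tilde Y'$, which need not commute with $\sigma$.

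We fix $\delta$-lifts of the \emph{schemes} $G$ and $P^-$. This also gives a $\delta$-lift of $\Omega=\BA^d\times P^-$.

Let $V$ be perfectoid. A point $b\in Y(V^\flat)$ lifts uniquely to a $\delta$-homomorphism $\cO(\tilde Y)\to W(V^\flat)$, $f\mapsto(f(b),\delta(f)(b),\dots)$. Composing with Fontaine's map $\theta:W(V^\flat)\to V$, we get $b^\sharp\in\tilde Y(V)$. One has
\begin{equation}\label{e:sharp}
f(b^\sharp)\equiv f(b)^\sharp+p\,(\delta(f)(b)^{1/p})^\sharp \pmod{p^2},\qquad(\Fr b)^\sharp=\sigma(b^\sharp).
\end{equation}
We say that $b$ is a \emph{tilt} of $a\in\tilde Y(V)$ if $b^\sharp\equiv a\bmod\pi\fm$.

\begin{lem}\label{l:tilt}
The map $b\mapsto b^\sharp$ induces a bijection $Y(V^\flat/\pi\fm)\to\tilde Y(V/\pi\fm)$. So tilts exist and are unique modulo $\pi\fm$.
\end{lem}

\begin{proof}
Modulo $\pi$ the map is the identity. If $b\equiv b'\bmod\pi$, the images of $f$ in $W(V^\flat)$ differ by an element of $W(\pi V^\flat)$ with zeroth component $f(b)-f(b')$. So
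\[
f(b^\sharp)-f(b'^\sharp)\equiv(f(b)-f(b'))^\sharp\pmod{\pi\fm}.
\]
The fibers of both sets over a point of $Y(V/\pi)$ are torsors under the tangent space tensored with $\pi V^\flat/\pi\fm=\pi V/\pi\fm$. The congruence shows that our map is well defined and equivariant. Finally, $Y(V^\flat)\to Y(V^\flat/\pi\fm)$ is surjective by smoothness.
\end{proof}

\subsection{The maps $\Psi_h$}
Let $Y$ be equipped with a $\delta$-lift, and let $h:Y\to\Omega$ be a morphism. Choose a lift $(\tilde h_1,\dots,\tilde h_d,\tilde h_-):\tilde Y\to\tilde\Omega$. Put\footnote{The second term of $F_i$ matters only if $p=2$.}
\[
F_i:=\tilde h_i^{\,p}+p^p\delta(\tilde h_i).
\]
Let $A$ be good and $a\in\tilde Y(A)$. If $\tilde h_i(a)\in I_{j_i}$ for all $i$, we define
\[
\Psi_h(a):=\bigl(F_1(a)/z^{j_1},\dots,F_d(a)/z^{j_d},\ \sigma(\tilde h_-(a))\bigr)\in\tilde\Omega(A).
\]
Modulo $\pi$, its components are $\phi_{j_i}(x_i(h(a)))$ and $\Fr(h(a)_-)$. So by Lemma~\ref{l:J}(i), $\Psi_h(a)\bmod J$ depends only on $h(a)\bmod J$.

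\begin{lem}\label{l:contract}
Let $N_0\supset N_1\supset\cdots$ be as in the definition of a small ideal. If $\Psi_h(a)$ is defined and $a'\equiv a\bmod N_k$, then $\Psi_h(a')$ is defined and $\Psi_h(a')\equiv\Psi_h(a)\bmod N_{k+1}$.
\end{lem}

\begin{proof}
We have $F_i(a')-F_i(a)=\eta^p+p\,c(x,\eta)+p^p\eta'$ with $\eta,\eta'\in N_k$ and $x=\tilde h_i(a)\in I_1$. This lies in $\pi N_{k+1}$, because $c(x,\eta)\in x\eta A$ and $p\in\pi A\subset I_1$. Similarly, for $f\in\cO(\tilde P^-)$ the value of $\sigma^*f$ changes by an element of $\eta^p+pN_k\subset N_{k+1}$, where $\eta\in N_k$.
\end{proof}

\begin{lem}\label{l:Psitilt}
Let $V$ be perfectoid, and let $b$ be a tilt of $a\in\tilde Y(V)$. Then $\Psi_h(a)$ is defined if and only if $\Psi_h(b)$ is. In this case $\Psi_h(b)$ is a tilt of $\Psi_h(a)$.
\end{lem}

\begin{proof}
Being defined is a condition modulo $\pi$. By Lemma~\ref{l:contract} we may assume that $a=b^\sharp$.

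Put $x:=\tilde h_i(a)\in\fm$. By \eqref{e:sharp}, $\tilde h_i(b)^\sharp=x-pu$ for some $u$ with $u^p\equiv\delta(\tilde h_i)(a)\bmod p$. Hence
\[
(\tilde h_i(b)^p)^\sharp\equiv x^p+(-p)^p\delta(\tilde h_i)(a)\equiv F_i(a)\pmod{p^2\fm}.
\]
The second congruence holds because $(-p)^p=p^p$ for $p=2$, and $p^p\in p^2\fm$ for $p>2$. Dividing by $z^{j_i}$, we get a congruence modulo $\pi\fm$.

For the last component, $\tilde h_-(a)\equiv(h(b)_-)^\sharp\bmod\pi$. Applying $\sigma$ gives $\sigma(\tilde h_-(a))\equiv(\Fr h(b)_-)^\sharp\bmod\pi\fm$.
\end{proof}

\subsection{The formal scheme of arrows}
\subsubsection{Definition}
For $y\in\Omega$ and $z\in\BA^1$ put $\rho(y):=(y_+,z^{-1}\cdot y_-)\in\Omega$. This makes sense at $z=0$ because functions on $P^-$ have degree $\le0$. Let $Q\subset G\times G\times\Omega\times\BA^1$ be the affine open subscheme of those $(g_1,g_2,y,z)$ for which
\[
h:=g_1\,\rho(y)\,g_2^{-1}
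\]
lies in $\Omega$. Put $\Psi:=\Psi_h$. We omit the coordinate $z$ from the notation.

Let $\hat\Lambda$ be the $z$-adic completion of $\Lambda$, and $\fG:=\tilde G\times\Spf\hat\Lambda$. Define $\fR\subset\tilde Q\times_{\tilde\BA^1}\Spf\hat\Lambda$ by the equations
\begin{equation}\label{e:R}
z^{j_i}x_i(y)=F_i\quad(1\le i\le d),\qquad y_-=\sigma(\tilde h_-).
\end{equation}
For good $A$, the set $\fR(A)$ consists of the points $r=(g_1,g_2,y)$ with $\Psi(r)=y$. We think of $r$ as an arrow $g_2\to g_1$. It gives rise to $h(r),\rho(r)\in\Omega(A/\pi)$.

\subsubsection{The case $pA=0$}\label{sss:charp}
In this case $\rho(\Psi(r))=\Phi(h)$. So an arrow $g_2\to g_1$ is the same as an element $h\in G(A)$ with $hg_2=g_1\Phi(h)$. Indeed, this equation forces $\Phi(h)\in G(A)$. Then $\Fr(h)\in P^-$ and $\Phi(h)\in P^+$ modulo $z$, so both $h$ and $\Phi(h)$ lie in $\Omega(A)$. We compose such arrows by multiplying the elements $h$.

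\begin{lem}\label{l:flat}
Both projections $\fR\to\fG$ are flat local complete intersections. The morphism $\fR\to\fG\times_{\hat\Lambda}\fG$ is \'etale on adic generic fibers.
\end{lem}

\begin{proof}
Let $n=\dim G$. Locally, $\fR$ is cut out by $n$ equations in a formal scheme smooth of relative dimension $2n$ over $\fG$. Modulo $z$ the equations say that $\Fr(h)=y_-$. So on geometric points, $y$ and one of the $g_i$ determine the other. Thus the fibers have dimension $\le n$, and the first claim follows from \cite[Tag 00SW]{St}.

The forms $dF_i/z^{j_i}=-wz^{e-j_i}(\tilde h_i^{p-1}d\tilde h_i+p^{p-1}d\delta(\tilde h_i))$ have topologically nilpotent coefficients on $\fR$, and so does $d\sigma$. So the Jacobian of the system $y=\Psi(g_1,g_2,y)$ with respect to $y$ is invertible.
\end{proof}

\begin{lem}\label{l:Hensel}
Let $N\subset A$ be a small ideal, or let $A$ be perfectoid and $N=\pi\fm$. Suppose that $\Psi(g_1,g_2,y)\equiv y\bmod N$. Then there is a unique $y'\equiv y\bmod N$ with $(g_1,g_2,y')\in\fR(A)$.
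\end{lem}

\begin{proof}
Iterate the map $\Psi(g_1,g_2,-)$ and use Lemma~\ref{l:contract}.
\end{proof}

Lemmas~\ref{l:tilt} and \ref{l:Psitilt} identify the solutions of $\Psi=y$ modulo $\pi\fm$ over $V$ and over $V^\flat$. Applying Lemma~\ref{l:Hensel} on both sides, we get the following.

\begin{prop}\label{p:tiltR}
Let $V$ be perfectoid, and let $b_1,b_2$ be tilts of $g_1,g_2\in\tilde G(V)$. Every arrow $r:g_2\to g_1$ in $\fR(V)$ has a unique tilt $r^\flat$ which is an arrow $b_2\to b_1$ in $\fR(V^\flat)$. The map $r\mapsto r^\flat$ is a bijection between these two sets of arrows. \qed
\end{prop}

\subsection{Composition of arrows}
\begin{prop}\label{p:comp}
Let $A$ be good and Noetherian. Let $r:g_2\to g_1$ and $r':g_3\to g_2$ be in $\fR(A)$. Then there is an arrow $rr':g_3\to g_1$ in $\fR(A)$ such that

(a) $(rr')^\flat=r^\flat r'^\flat$ over every perfectoid $A$-algebra;

(b) $h(rr')\equiv h(r)h(r')$ and $\rho(rr')\equiv\rho(r)\rho(r')$ modulo $J$.

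\noindent Similarly, there exist inverse and identity arrows compatible with tilting.
\end{prop}

\begin{proof}
Write $h,h',\rho,\rho'$ for $h(r),h(r'),\rho(r),\rho(r')$.

\emph{Step 1.} The pairs in $\Omega\times\Omega$ whose product is not in $\Omega$ form a closed $\BG_m$-stable subset disjoint from $M\times M$. So there is a function $s$ of degree $0$ that vanishes on this subset and equals $1$ on $M\times M$. Then $s=1$ on $P^-\times P^-$ and on $P^+\times P^+$. Modulo nilpotents, $h,h'\in P^-$ and $\rho,\rho'\in P^+$. So $(h,h')$ and $(\rho,\rho')$ lie in the open subscheme $Y:=\{s\ne0\}$.

By a \emph{monomial} we mean a function $s^{-k}xq$ on $Y$, where $x$ is a product of coordinates $x_i$ of the two factors and $q\in\cO(P^-\times P^-)$ is homogeneous. Every homogeneous function on $Y$ is a sum of monomials of the same degree. We claim that for a monomial $f$ of degree $j\le e$,
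\begin{equation}\label{e:mon}
f(h,h')\in I_j/\pi A\qquad\text{and}\qquad\phi_j(f(h,h'))=f(\rho,\rho')\quad\text{in }A/\pi A .
\end{equation}
For $f=x_i$ and $f=q$ this follows from \eqref{e:R}. Multiplying lifts to $A$, we get the case $k=0$. Since $\phi_0$ is additive modulo $\pi$, we get \eqref{e:mon} for $f=s$, and hence for all monomials.

By Lemma~\ref{l:J}(i), \eqref{e:mon} holds \emph{modulo $J$} for every homogeneous $f\in\cO(Y)$ of degree $\le e$.

\emph{Step 2.} The pair $(r,r')$ is an $A$-point of the $\delta$-lift of
\[
Q':=\{s(h,h')\ne0\}\subset Q\times_{G\times\BA^1}Q\subset G^3\times\Omega^2\times\BA^1,
\]
and we have the morphism $hh':Q'\to\Omega$. Since the action is $e$-bounded, $\cO(\Omega)$ is generated by homogeneous functions of degree $\le e$. Apply Step 1 to their pullbacks under the multiplication map $Y\to\Omega$. We see that $y^0:=\Psi_{hh'}(r,r')$ is defined and that $\rho(y^0)\equiv\rho\rho'\bmod J$.

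Put $r^0:=(g_1,g_3,y^0)$. Then $h(r^0)\equiv g_1\rho\rho'g_3^{-1}=hh'\bmod J$. Therefore $\Psi(r^0)$ is defined and $\Psi(r^0)\equiv y^0\bmod J$.

\emph{Step 3.} Over a perfectoid $A$-algebra, $\Psi_{hh'}(r^\flat,r'^\flat)$ is the $y$-component of $r^\flat r'^\flat$. So by Lemma~\ref{l:Psitilt}, $r^\flat r'^\flat$ is a tilt of $r^0$. By the same lemma, $\Psi(r^0)$ and $y^0$ have a common tilt, so they are congruent modulo $\pi\fm$.

Thus $\Psi(r^0)\equiv y^0$ modulo the small ideal $N$ of Lemma~\ref{l:J}(ii). Lemma~\ref{l:Hensel} gives an arrow $rr'\equiv r^0\bmod N$, and this arrow satisfies (a) and (b).

For inverses and identities, use the same argument with $hh'$ replaced by $h^{-1}$ and by the constant map $1$.
\end{proof}

The formal schemes $\fR\times_\fG\fR$, $\fR$, $\fG$ are affine, and their rings are good by Lemma~\ref{l:flat}. So we obtain composition, inversion, and unit morphisms. The groupoid axioms will follow from \S\ref{ss:stack}.

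\section{Algebraization}\label{s:alg}
\subsection{The morphism to $\Gamma$}
\subsubsection{Construction}
Let $V$ be perfectoid and $g\in\fG(V)$. By \S\ref{ss:Gamma}, a tilt $b$ of $g$ defines an object of $\Gamma(V^\flat[1/z])$. This groupoid equals $\Gamma(V[1/z])$ by the tilting equivalence for finite \'etale algebras.

The object does not depend on the choices. By Lemma~\ref{l:Hensel}, an arrow in $\fR(V^\flat)$ is determined by its endpoints and by $h\bmod\pi\fm$, and any two tilts of $g$ are joined by a unique arrow with $h\equiv1$. By Lemma~\ref{l:tilt}, any other choice of $\zeta$ is $\zeta\lambda^{p-1}$ for a unique $\lambda\equiv1\bmod\pi\fm$. The automorphism $b\mapsto\lambda\cdot b$ is the identity modulo $\pi\fm$ and intertwines the two maps $\Phi$.

For a good Noetherian $A$, a morphism $\Spec A[1/z]\to\Gamma$ over $\Lambda$ is the same as a compatible system of objects of $\Gamma(V[1/z])$ for all perfectoid $A$-algebras $V$. This is $v$-descent for finite \'etale covers \cite[Prop.~9.7, Lemma~15.6]{Sc}. So we get a morphism
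\[
\tau:\Spec\cO(\fG)[1/z]\to\Gamma .
\]
Let $E:=\cO(\fR)$. In the same way, $r\mapsto r^\flat$ gives an isomorphism between the two pullbacks of $\tau$ to $\Spec E[1/z]$. By Proposition~\ref{p:comp}, it is compatible with composition, inversion, and unit.

\subsubsection{The atlas}
By Elkik \cite{El}, the scheme $G$ lifts to a smooth affine scheme over $\BZ$. So $\fG$ is the completion of a smooth affine $\Lambda$-scheme $\bG$. After inverting $z$, the henselization and the completion of $\bG$ along $z=0$ have the same finite \'etale covers (\cite{El}, \cite[\S5.4]{GR}). Replacing $\bG$ by an affine \'etale neighborhood of $\{z=0\}$, we may therefore assume that $\tau$ comes from a morphism $\bG[1/z]\to\Gamma$. This morphism is smooth. We make it surjective by adding to $\bG$ an affine \'etale cover of $\Gamma$, which does not change the completion.

Write $\bG\times_\Lambda\bG=\Spec D$ and $\bG[1/z]\times_\Gamma\bG[1/z]=\Spec L$. Then $L$ is finite \'etale over $D[1/z]$. Put $\hat L:=L\otimes_D\hat D$, where $\hat D$ is the $z$-adic completion. The above isomorphism over $E[1/z]$ is a homomorphism $\hat L\to E[1/z]$.

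\subsection{The scheme of arrows}
\begin{lem}\label{l:Weier}
There is a finitely generated $D$-subalgebra $B_1\subset L$ such that $B_1[1/z]=L$ and $\hat B_1[1/z]=E[1/z]$ as topological $\hat L$-algebras.
\end{lem}

\begin{proof}
We form $\Spa E[1/z]$ and $\Spa\hat L$ using the integral closures of $E$ and $\hat D$. By Lemma~\ref{l:flat}, the morphism $\iota:\Spa E[1/z]\to\Spa\hat L$ is \'etale.

Let $k$ be a complete algebraically closed non-archimedean field with an open bounded valuation subring $V$. A $(k,V)$-point of $\Spa\hat L$ consists of $g_1,g_2\in\fG(V)$ and an element $h\in G(k^\flat)$ with $hb_2=b_1\Phi(h)$, where $b_i$ is a tilt of $g_i$. By Proposition~\ref{p:tiltR} and \S\ref{sss:charp}, this point lifts along $\iota$ if and only if
\begin{equation}\label{e:int}
h\in G(V^\flat),
\end{equation}
and the lift is then unique.

Let us show that \eqref{e:int} defines a Weierstrass domain. Let $D_n$ be the finite flat $\hat D$-algebra obtained by base change from the endomorphism $\sigma^n$ of $\tilde G\times\tilde G\times\tilde\BA^2$, where $\BA^2$ has coordinates $z,w$. The completed colimit $D_\infty$ is the $z$-adic completion of $W(P)/(p+[z^ew])$, where $P$ is the perfection of $\cO(G\times G\times\BA^2)$. So $D_\infty[1/z]$ is a perfectoid Tate ring \cite[\S3]{BMS1}, and so is its finite \'etale algebra $R:=\hat L\otimes_{\hat D}D_\infty$. Let $R^+$ be the integral closure of $D_\infty$ in $R$.

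Over $R$ we have a universal $h\in G(R^\flat)$. Let $f_l$ be finitely many generators of $\cO(G)$. For large $n$, choose $a_l\in\hat L\otimes_{\hat D}D_n$ with $a_l-f_l(h)^\sharp\in R^+$. Every extension of our $(k,V)$-point to $\hat L\otimes_{\hat D} D_n$ extends further to $(R,R^+)$. So for each such extension, \eqref{e:int} holds if and only if all $a_l$ map to $V$. Hence \eqref{e:int} holds if and only if the coefficients of the characteristic polynomials of the $a_l$ over $\hat L$ map to $V$.

Approximate these coefficients closely by elements of $L$. Let $B_1$ be generated over $D$ by these elements and by finitely many generators of the $D[1/z]$-module $L$ that are integral over $D$. Then $\Spa\hat B_1[1/z]$ is the Weierstrass domain defined by \eqref{e:int}. The morphism $\iota$ to this domain is \'etale, quasi-compact, separated, and bijective on $(k,V)$-points. So it is an isomorphism \cite[Lemmas 11.11 and 15.6]{Sc}.
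\end{proof}

\begin{lem}
Let $B\subset L$ be the preimage of $E\subset E[1/z]$. Then $B$ is a finitely generated $D$-algebra, $B[1/z]=L$, and $\hat B=E$.
\end{lem}

\begin{proof}
Clearly $B[1/z]=L$. By Lemma~\ref{l:Weier}, $L$ is dense in $E[1/z]$, so $B/z^n=E/z^n$ for all $n$.

The ring $E'$ generated by $E$ and $\hat B_1$ lies in $z^{-n}E\cap z^{-n}\hat B_1$ for some $n$. Let $B'\subset L$ be its preimage. Then $B_1\subset B'\subset z^{-n}B_1$, so $B'$ is a finitely generated $D$-algebra. Moreover, $B'/B=E'/E$ is a finite module over $E/z^n=B/z^n$, so $B'$ is finite over $B$. Now apply the Artin--Tate lemma.
\end{proof}

\subsection{The stack}\label{ss:stack}
Let $\bR:=\Spec B$. Both projections $\bR\to\bG$ are flat: this is clear where $z\neq0$, and along $z=0$ it is Lemma~\ref{l:flat}. So the rings of $\bR\times_\bG\bR$, $\bR$, $\bG$ have no $z$-torsion. For such a ring $A$, an element of $A[1/z]$ lies in $A$ as soon as its image in $\hat A[1/z]$ lies in $\hat A$. So by Proposition~\ref{p:comp}, the structure maps of the groupoid $\Spec L\rightrightarrows\bG[1/z]$ extend to $\bR\rightrightarrows\bG$. The groupoid axioms hold because they hold after inverting $z$. We define
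\[
\BT_1^{G,e}:=\bG/\bR .
\]
By \cite[Tags 06FI, 0DLS]{St}, this is an algebraic stack smooth over $\Lambda$. It is quasi-compact with affine diagonal because $\bG$ and $\bR$ are affine. Theorem~\ref{t:2}(ii) holds by construction.

Let $V$ be as in Theorem~\ref{t:2}(iii). Every fppf cover of $\Spec V$ has a section, so $\BT_1^{G,e}(V)$ is the groupoid $\fR(V)\rightrightarrows\fG(V)$. Thus (iii) follows from Propositions~\ref{p:tiltR} and \ref{p:comp}(a).

If $\Gamma=\Gamma_0$, this section applies equally to $\BZ[z,w]/(z^ew+p)$, whose $z$-adic completion is again $\hat\Lambda$. It remains to prove (i). Together with (ii), it implies that the relative dimension is $0$.

\section{The special fiber}\label{s:special}
Let $\sX:=\BT_1^{G,e}\otimes\Lambda/z$. It is the quotient of $G\times\BA^1_w$ by the groupoid
\[
\fR_0=\{(g_1,g_2,y,w)\mid\Fr(h)=y_-\},\qquad h=g_1\rho g_2^{-1},\quad\rho=y_+\,(y_-)_M\in P^+ .
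\]

\subsection{The composition law modulo $z$}
\begin{lem}\label{l:law}
Let $r,r'$ be composable points of $\fR_0$ with values in an $\BF_p[w]$-algebra, and let $\fd$ be the ideal of elements of this algebra with zero $p$-th power. Use the notation $h,h',\rho,\rho'$ as before.

(i) $h(rr')\equiv hh'$ and $\rho(rr')\equiv\rho\rho'$ modulo $\fd^p$.

(ii) Suppose that $h\equiv h'\equiv1\bmod\fd$. Then modulo $\fd^{p+1}$,
\[
x_i(\rho(rr'))-x_i(\rho\rho')\equiv\begin{cases}-w\,c(x_i(h),x_i(h'))&\text{if }j_i=e,\\0&\text{if }j_i<e.\end{cases}
\]
\end{lem}

\begin{proof}
The pair $(r,r')$ is the image of the universal pair over $A=\cO(\fR\times_\fG\fR)$. The ideal $J\subset A$ maps into $\fd^p$. So (i) follows from Proposition~\ref{p:comp}(b).

Write the pullback of $x_i$ under the multiplication map $Y\to\Omega$ as a sum of monomials $f_1+\dots+f_n$ of degree $j_i$. We can arrange that $f_1,f_2$ are the coordinates $x_i$ of the two factors and that the other $f_l$ vanish to second order at $(1,1)$. In $A/\pi A$ we have
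\[
x_i(\rho(rr'))=\phi_{j_i}\bigl(x_i(h(rr'))\bigr)=\phi_{j_i}\Bigl(\sum_lf_l(h,h')+\eta\Bigr)\quad\text{for some }\eta\in J .
\]
Expand this by \eqref{e:add}. By \eqref{e:mon}, the terms $\phi_{j_i}(f_l(h,h'))$ add up to $x_i(\rho\rho')$. By Lemma~\ref{l:J}(i), $\phi_{j_i}(\eta)$ maps into $\fd^{2p}$. In the remaining term $-wz^{e-j_i}c(f_1,\dots,f_n,\eta)$, the first two arguments map into $\fd$ and the others into $\fd^2$. This proves (ii).
\end{proof}

\subsection{The morphism to $\Disp_1^G$}
\subsubsection{The gerbe property}\label{sss:gerbe}
For $r\in\fR_0$ put $\kappa(r):=(\Fr\rho,\Fr h)\in K$. This element takes $\Fr g_2$ to $\Fr g_1$, and $\kappa$ is multiplicative by Lemma~\ref{l:law}(i). So $\Fr:G\to G$ and $\kappa$ define a morphism
\[
\alpha:\sX\to\Disp_1^G\times\BA^1_w .
\]
Given $g_1,g_2$ and an element $k\in K$ taking $\Fr g_2$ to $\Fr g_1$, an arrow $r$ with $\kappa(r)=k$ is the same as a point $y_+\in U^+$ with $\Fr(y_+)=k_+(k_+)_M^{-1}$. So $\alpha$ is an fppf gerbe. As a scheme, its relative inertia is locally the Frobenius kernel of $U^+$. In particular, it is killed by Frobenius and has order $p^d$.

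\subsubsection{Frobenius factors through $\alpha$}\label{sss:beta}
If $k\in K$ takes $g_2$ to $g_1$, there is a unique arrow $\beta(k):g_2\to g_1$ of $\fR_0$ over $w^p$ with $\rho=k_+$ and $h=k_-$. The composite $\beta\circ\kappa$ is the Frobenius endomorphism of the groupoid $\fR_0$. Since $(\Fr,\kappa)$ is faithfully flat on composable pairs, $\beta$ is multiplicative. So the Frobenius of $\sX$ is $\beta\circ\alpha$, where $\beta$ sends the display given by $g\in G$ to the point $[g]\in\sX$ given by $g$.

\subsection{The connection}
\subsubsection{Construction}
Let $S$ be smooth over $\BF_p$ and $a\in\sX(S)$. \'Etale-locally, present $\alpha(a)$ by $g\in G(S)$ and $w\in\cO(S)$, and choose coordinates $s_1,\dots,s_m$ on $S$. By \S\ref{sss:beta}, $\Fr_S^*a\simeq[g]$.

Let $S^{[n]}$ be the $n$-fold fiber power of $\Fr_S:S\to S$. Then $\cO_{S^{[2]}}=\cO_S[t_1,\dots,t_m]/(t_k^p)$, where $t_k=\mathrm{pr}_2^*s_k-\mathrm{pr}_1^*s_k$. On each $S^{[n]}$, the ideal $\fd$ is the ideal of the diagonal. The descent datum on $\Fr_S^*a$ is an arrow $\mathrm{pr}_2^*g\to\mathrm{pr}_1^*g$ in $\fR_0(S^{[2]})$ over $w^p$ with $\kappa=1$. So its $y$-component is an element $u\in U^+(S^{[2]})$ with $u\equiv1\bmod\fd$, and $\rho=u$.

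Embed $G$ in $GL_N$ and write $u\equiv1+\omega(t)\bmod\fd^2$, where $\omega\in\fg_{>0}\otimes\Omega^1_S$. Let $\nabla:=d+\omega$. Changing the presentation of $\alpha(a)$ by $k\in K(S)$ conjugates the descent datum by $\beta(k)$. By Lemma~\ref{l:law}(i), this changes $\nabla$ by the gauge transformation $k_+$. So $\nabla$ is a well-defined connection on $\cF^+$, functorial in $S$. It induces the canonical connection on $\cF^+_M$.

In the trivialization of $\cF^-$, the connection form is $\omega':=g\omega g^{-1}-dg\,g^{-1}$. For our arrow, $h=\mathrm{pr}_1^*g\cdot u\cdot\mathrm{pr}_2^*g^{-1}\equiv1+\omega'(t)\bmod\fd^2$. So if $\KS^e_\nabla=\sum_{j_i=e}\gamma_iv_i$, then $x_i(h)\equiv\gamma_i(t)\bmod\fd^2$.

\begin{lem}
The connection $\nabla$ is integrable and satisfies \eqref{e:Katz}.
\end{lem}

\begin{proof}
Define operators $\nabla^{(n)}$ on $\cO_S^N$, for $n\in\{0,\dots,p-1\}^m$, by $u\cdot\mathrm{pr}_2^*\xi=\sum_n\nabla^{(n)}(\xi)\,t^n$. For the $k$-th basis vector $\epsilon_k$ we have $\nabla^{(\epsilon_k)}=\nabla_k:=\nabla_{\partial_k}$, where $\partial_k=\partial/\partial s_k$. By Lemma~\ref{l:law}(ii), the cocycle condition on $S^{[3]}$ gives
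\[
\sum_n\nabla^{(n)}(t+t')^n\equiv\sum_{n,n'}\nabla^{(n)}\nabla^{(n')}t^nt'^{\,n'}-w^p\sum_{j_i=e}c(\gamma_i(t),\gamma_i(t'))\,v_i
\]
modulo terms of degree $>p$ in $t,t'$.

The left-hand side and the last sum are symmetric in $t,t'$. So the coefficients of $t_kt'_l$ give $\nabla_k\nabla_l=\nabla_l\nabla_k$. For $n<p$, the coefficients of $t_kt_k'^{\,n-1}$ give $\nabla^{(n\epsilon_k)}=\nabla_k^n/n!$. For $n=p$ they give
\[
0=\nabla_k^p/(p-1)!-\sum_{j_i=e}(w\gamma_i(\partial_k))^p\,v_i .
\]
Since $(p-1)!=-1$, this is \eqref{e:Katz} for $\xi=\partial_k$. Both sides of \eqref{e:Katz} are $p$-linear in $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:2}(i)}
Since $\sX$ is smooth, we have constructed a morphism $\sX\to\BBT_1^{G,e}$ of gerbes over $\Disp_1^G\times\BA_w^1$. Both relative inertia groups are finite locally free of order $p^d$. So it suffices to show that at each point $a_0=[g]$ over a finite field $k$, the map between them has trivial kernel $H$.

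Suppose that $H\ne1$, and embed $H$ in some $GL_{N,k}$. Then $T:=GL_{N,k}\to S:=GL_{N,k}/H$ is an $H$-torsor over a smooth scheme. It has no section, since $T$ is reduced and $H$ is not. Let $a\in\sX(S)$ be the twist of $a_0$ by $T$. Its image in $\BBT_1^{G,e}(S)$ is pulled back from $\Spec k$, so $\omega=0$.

Since $H$ is killed by Frobenius, $\Fr_S$ lifts to a morphism $f:S\to T$. The isomorphism $\Fr_S^*a\simeq\Fr_S^*a_0$ over $\Disp_1^G$ is unique because $S$ is reduced, so it is the one defined by $f$. Thus $u$ is the difference between $f\circ\mathrm{pr}_1$ and $f\circ\mathrm{pr}_2$, and $\omega=0$ means that $df=0$. Then $f$ factors through $\Fr_S$, which gives a section of $T\to S$. This contradiction finishes the proof of Theorem~\ref{t:2}. \qed

\subsection{Independence of the choices}\label{ss:choices}
The morphism $\tau$ depends only on the $\delta$-lift $\tilde G$. Let $\fR'$ be built from another choice of $x_i$, $\tilde P^-$, $\tilde h$. The proof of Proposition~\ref{p:comp}, with $hh'$ replaced by $h$, gives morphisms $\fR\rightleftarrows\fR'$ compatible with tilting. So $\fR$ and $\fR'$ define the same subring $B\subset L$.

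Given two choices of $(\tilde G,\bG)$, carry out the construction with their disjoint union as the scheme of objects. Each of the two parts is flat over the resulting stack. It is also surjective onto it, by construction where $z\ne0$ and by \S\ref{sss:gerbe} where $z=0$. So both choices give this same stack.

\appendix
\section{Comparison with the definition via syntomification}\label{s:comparison}
\subsection{The statement}
Assume that $p>2$ and $e=1$. Assume also that $G$ and its action come from a smooth affine group scheme over $\BZ_p$ with a 1-bounded cocharacter $\mu$. Make $\BZ_p$ a $\Lambda$-algebra via $z=-p$, $w=1$.

\begin{prop}\label{p:GM}
The $p$-adic completion of $\BT_1^{G,1}\otimes_\Lambda\BZ_p$ is isomorphic to the stack $\BT_1^{G,\mu}$ of \cite{GM}.
\end{prop}

Both are smooth formal stacks with affine diagonal. By quasisyntomic descent, it suffices to compare them on $p$-torsion-free quasiregular semiperfectoid rings $T$ in which $z$ has a compatible system $\zeta\in T^\flat$ of $p$-power roots.

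For $h\in\Omega(T/J)$ with all $x_i(h)\in I_1/J$, put $\Phi(h):=\rho\bigl((\phi_1(x_i(h)))_i,\Fr h_-\bigr)$. Let $\mathcal G(T)$ have objects $G(T/J)$, an arrow $g_2\to g_1$ being such an $h$ with $hg_2=g_1\Phi(h)$. We show that both stacks are the stackification of $\mathcal G$.

\subsection{The first stack}
For good Noetherian $T$, the ideal $J$ is small. So by Lemma~\ref{l:Hensel} and Proposition~\ref{p:comp}(b), the map $r\mapsto h(r)$ is an equivalence from $\fR(T)\rightrightarrows\fG(T)$ to $\mathcal G(T)$. The same holds for any good $T$, since $T$ is a filtered union of good Noetherian subalgebras. It remains to note that $\fG$ is a syntomic cover of our stack, by Lemma~\ref{l:flat}.

\subsection{The second stack}
\subsubsection{Recollections}
Let $\Delta$ be the initial prism of $T$, with Frobenius $\sigma$ and Nygaard filtration $\cN^\bullet$. It is a $W(T^\flat)$-algebra such that the map to $\Delta/\cN^1=T$ is $\theta$. Put $\xi:=p+[\zeta]\in\cN^1$; then $\sigma(\cN^i)\subset\sigma(\xi)^i\Delta$. The ring $A:=\Delta/p$ is $\zeta$-adically complete and has no $\zeta$-torsion. Let $\mathfrak j:=\Ker(T^\flat\to T/p)$. We use two known facts.

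(a) The ring $\Delta/\cN^p$ is $p$-torsion-free, and $A/\cN^p=T^\flat/\mathfrak j^p$. Indeed, $\Delta/\cN^p$ is the $p$-completed derived de Rham cohomology of $T$ modulo the $p$-th step of the Hodge filtration \cite[\S5.5]{BL}. Modulo $p$, derived de Rham cohomology is the divided power envelope of $\mathfrak j$ \cite[\S8]{BMS2}.

(b) The stack $\BT_1^{G,\mu}$ is the stackification of the following groupoid (see \cite[\S\S5, 6, 9]{GM}). The objects are the elements of $G(A)$. An arrow $g_2\to g_1$ is an element $h\in G(A)$ whose image in $G(T/p)$ lies in $P^-$ and which satisfies $hg_2=g_1\Phi_A(h)$, where $\Phi_A(h):=\zeta^{-p}\cdot\Fr(h)$. Replacing $\zeta$ by $\zeta\varepsilon$ multiplies the objects by $\mu(\varepsilon^p)$.

\subsubsection{Reduction modulo $\cN^p$}
We have $\zeta^p\in\cN^pA$. If $h\equiv1\bmod\cN^p$ then $\Phi_A(h)\equiv1\bmod\zeta^{p(p-1)}$. If $h\equiv1\bmod\zeta^{pn}$ with $n\geq1$ then $\Phi_A(h)\equiv1\bmod\zeta^{p(pn-1)}$, and $pn-1>n$ because $p>2$. So for $g_1\equiv g_2\bmod\cN^p$, the equation $h=g_1\Phi_A(h)g_2^{-1}$ has a unique solution $h\equiv1\bmod\cN^p$. Since $G(A)\to G(A/\cN^p)$ is surjective, replacing $A$ by $A/\cN^p$ in (b) gives an equivalent groupoid.

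\subsubsection{End of the proof}
By (a), the map $x\mapsto(x^{1/p})^\sharp$ identifies $A/\cN^p$ with $T/(p,(I_1)^p)=T/J$. It takes $\mathfrak j$ onto $I_1/J$, $\zeta^p$ to $z$, and $\varepsilon^p$ to $1$. It remains to check that it takes the divided Frobenius $\sigma/\sigma(\xi)$ to $\phi_1$.

Let $x\in\mathfrak j$, and lift $x$ to a Witt vector $f=(x,y^p,\dots)\in\Ker\theta$. Then $y^\sharp\equiv x^\sharp/z\bmod p$. Modulo $\cN^p$ we have $\sigma(f)=p\delta(f)$ and $\sigma(\xi)=p\delta(\xi)$. So by (a), $\sigma(f)/\sigma(\xi)=\delta(f)/\delta(\xi)$ in $\Delta/\cN^p$. Modulo $p$ this is $y^p$, whose image in $T/J$ is $y^\sharp=\phi_1((x^{1/p})^\sharp)$. \qed

\end{document}
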